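\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bmo}{BMO Conjecture}
\newtheorem*{chen}{Chen's Conjecture}
\newtheorem*{gchen}{Generalized Chen's Conjecture in hyperbolic space}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Complete biharmonic submanifolds of infinite codimension]{The biharmonic conjectures fail for complete submanifolds of infinite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$ and every real $c$, we construct a complete embedded real analytic $n$-dimensional biharmonic submanifold with nonconstant mean curvature in the infinite dimensional space form of curvature $c$. Thus the global version of Chen's conjecture, its hyperbolic analogue and the conjecture of Balmu\c{s}--Montaldo--Oniciuc are all false in infinite codimension, already for surfaces. For a class of metrics on the disc, we show that a nonminimal biharmonic isometric immersion into Hilbert space exists exactly when the metric is stochastically incomplete. We do not decide the conjectures in finite codimension.
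\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds is biharmonic if it is critical, under compactly supported variations, for
\begin{equation}
E_2(\phi)=\frac12\int|\tau(\phi)|^2\,d\mu,
\end{equation}
where $\tau(\phi)$ denotes the tension field. The first variation is due to Jiang [J]. For an isometric immersion of $M^n$ into a space of constant curvature $c$, the tension field is $\tau=nH$, with $H$ the mean curvature vector, and Jiang's equation becomes
\begin{equation}\label{EL}
\operatorname{trace}\tilde\nabla^2\tau+nc\,\tau=0.
\end{equation}
Here $\tilde\nabla$ is the ambient connection. Three conjectures, stated in [BMO1], [Ch] and [CMO1] respectively, have guided the work on this equation.

\begin{bmo}
A biharmonic submanifold of a sphere has constant $|H|$.
\end{bmo}

\begin{chen}
A biharmonic submanifold of a Euclidean space has $H=0$.
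\end{chen}

\begin{gchen}
A biharmonic submanifold of a hyperbolic space has $H=0$.
\end{gchen}

For hypersurfaces of dimension $2,3,4,5$, the first conjecture was proved in [CMO1], [BMO2], by Guan--Li--Vrancken [GLV], and in [FHZ], respectively. The other two are now known for hypersurfaces of every dimension (Fu--Hong--Yang [FHY1], Wang [W1]), and for submanifolds with parallel normalized mean curvature vector [FHY2]. Wang [W2] has proved Chen's conjecture for surfaces in $\R^N$, for every finite $N$. The third conjecture was originally posed for all nonpositively curved ambient spaces, and Ou--Tang [OT] disproved that version with a metric of nonconstant curvature.

The restriction of Chen's conjecture to complete submanifolds is called its \emph{global version} (Akutagawa--Maeta [AM]). In arbitrary dimension and codimension it is known under extra hypotheses, such as properness [AM], square integrability of $H$ [NU], or polynomial growth conditions (see [DDW] and its references). These proofs start from a differential inequality for $|H|$ in which the codimension does not appear. One may hope that a better argument of this kind needs only completeness.

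We show that this is not so. Let $\R^\infty(c)$ be the separable Hilbert space if $c=0$, the Hilbert sphere of curvature $c$ if $c>0$, and the infinite dimensional hyperbolic space of curvature $c$ if $c<0$. A finite dimensional submanifold of $\R^\infty(c)$ is called biharmonic if it satisfies \eqref{EL}.

\begin{theorem}\label{main}
For every $n\geq2$ and $c\in\R$, the space $\R^\infty(c)$ contains a complete, connected, embedded, real analytic, $n$-dimensional biharmonic submanifold on which $|H|$ is nonconstant and lies between two positive constants. For $n=2$ it can be taken to be a disc of arbitrarily small extrinsic diameter bounded by a Jordan curve.
\end{theorem}

In particular, the theorem of [W2] does not extend to Hilbert space, even for complete surfaces. The examples come in infinite dimensional families, because a metric on the disc and the function $|H|$ can be prescribed independently (Proposition \ref{prescribe}).

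Our second result identifies the obstruction that remains. Call a sequence $w=(w_k)_{k\geq0}$ \emph{regular} if it is positive and nonincreasing, and $w_k\leq Kw_{2k}$ for some constant $K$ and all $k$. It defines a metric on the unit disc $D\subset\mathbb{C}$,
\begin{equation}
g_w=4\sum_{k\geq1}k^2w_k|z|^{2k-2}\,|dz|^2.
\end{equation}

\begin{theorem}\label{sharp}
For a regular sequence $w$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(D,g_w)$ has a nonminimal biharmonic isometric immersion into $\R^\infty(0)$;
\item[(ii)] $\sum w_k<\infty$;
\item[(iii)] $(D,g_w)$ is stochastically incomplete.
\end{enumerate}
\end{theorem}

No symmetry of the immersion is assumed in (i).

The three conjectures were posed for finite dimensional ambient spaces, and Theorem \ref{main} does not settle them there. It does have a finite dimensional consequence. The method of [GLV] and [FHZ] is to differentiate the equations finitely many times and reach a contradiction by elimination. No fixed number of differentiations can serve for all codimensions.

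\begin{corollary}\label{jets}
Let $n\geq2$, $c\in\R$ and $l\geq0$. In some finite dimensional space form of curvature $c$ there is a real analytic $n$-dimensional submanifold with a point at which $H\neq0$, $\grad|H|\neq0$, and the left side of \eqref{EL} vanishes together with its derivatives of order at most $l$.
\end{corollary}

The idea of building a map into Hilbert space from the positivity of the Taylor coefficients of a kernel is Calabi's [Ca], and our discs are perturbations of his holomorphic ones. The main step here is that, for a prescribed radial metric and a prescribed $|H|$, the overdetermined biharmonic system reduces to a determined \emph{linear} system for a sequence of $2\times2$ Gram matrices. We prove that its solution is positive by a majorant norm of the type used by Lax [L]. The necessity in Theorem \ref{sharp} uses the blow-up estimate of Keller [K] and Osserman [O].

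Section 2 contains the biharmonic equation in linear coordinates and two estimates for power series. In Section 3 we make the reduction and solve the linear system. Theorem \ref{main} is proved in Section 4, and Theorem \ref{sharp} and Corollary \ref{jets} in Section 5.

\section{Preliminaries}

We use $\Delta=\dv\grad$, which is opposite in sign to [GLV]. Fix $n\geq2$ and put $m=n-2$.

Let $E$ be the space of square summable sequences in $\mathbb{C}^2$, regarded as a real Hilbert space. If $c=0$, put $E_0=Q=\R^m$ and $\R^\infty(0)=E_0\oplus E$. If $c\neq0$, let $E_0=\R^{m+1}$, with the Euclidean product for $c>0$ and the Lorentzian product for $c<0$. In this case let $Q$ be a component of $\{q\in E_0:\ip qq=1/c\}$, and let $\R^\infty(c)$ be the component of
\[
\{x\in E_0\oplus E:\ip xx=1/c\}
\]
containing $Q$. In all cases $Q$ is a complete totally geodesic submanifold of dimension $m$ (a point if $m=0$), and its position vector satisfies $\Delta_Qq=-mc\,q$.

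The following form of the equation is standard in finite dimensions (compare [CMO2]).

\begin{proposition}\label{equation}
An isometric immersion $x:M^n\to\R^\infty(c)$ satisfies $\Delta x=\tau-ncx$. It is biharmonic if and only if
\begin{equation}
\Delta\tau=c|\tau|^2x-nc\,\tau .
\end{equation}
\end{proposition}

\begin{proof}
The first formula is the trace of the Gauss formula, and for $c=0$ there is nothing more to prove. Let $c\neq0$. The derivative $\tilde\nabla$ is the ordinary derivative followed by projection onto $x^\perp$. From $\ip\tau x=0$ and $\ip\tau{dx}=0$ we get $\ip{d\tau}x=0$, so $\tilde\nabla\tau=d\tau$. Taking divergences gives
\[
\ip{\Delta\tau}x=-\operatorname{trace}\ip{d\tau}{dx}=\ip\tau{\Delta x}=|\tau|^2 .
\]
Hence $\operatorname{trace}\tilde\nabla^2\tau=\Delta\tau-c|\tau|^2x$, and we substitute this in \eqref{EL}.
\end{proof}

Until the end of Section 4, $w$ is a regular sequence with $W=\sum w_k<\infty$. Let $\A$ be the Banach space of real power series $F=\sum F_js^j$ with
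\[
\|F\|=\sup_j|F_j|/w_j<\infty .
\]
We use the same notation for series whose coefficients are $2\times2$ matrices, with $|\cdot|$ the operator norm. Such a series converges absolutely for $|s|\leq1$, and $|F(s)|\leq W\|F\|$ there.

\begin{lemma}\label{algebra}
Put $\kappa=2KW$. Then $\sum_{i=0}^jw_iw_{j-i}\leq\kappa w_j$ for all $j$. Consequently $\|FG\|\leq\kappa\|F\|\,\|G\|$.
\end{lemma}

\begin{proof}
If $i\leq j/2$, then $w_{j-i}\leq Kw_{2(j-i)}\leq Kw_j$. These terms contribute at most $KWw_j$, and the others are treated by symmetry.
\end{proof}

A prime will denote $d/ds$. For an integer $k\geq0$, define operators on power series by
\[
D_kF=sF''+(k+1)F',\qquad I_k(s^{j-1})=\frac{s^j}{j(j+k)}\quad(j\geq1).
\]
Then $D_kI_kF=F$ and $(I_kF)(0)=0$. It is important that the next estimates are uniform in $k$.

\begin{lemma}\label{uniform}
Let $a,h\in\A$ be scalar series, and put $\lambda=D_0a=\sum_{i\geq1}i^2a_is^{i-1}$. For all $F\in\A$ and $k\geq0$,
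\begin{equation}
\|I_k(\lambda F)\|\leq\kappa\|a\|\,\|F\|,\qquad
\big\|I_k\big(h'\,(sF'+\tfrac k2F)\big)\big\|\leq\kappa\|h\|\,\|F\| .
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq1$, the coefficients of $s^j$ in the two series are
\[
\sum_{i=1}^j\frac{i^2}{j(j+k)}\,a_iF_{j-i},\qquad
\sum_{i=1}^j\frac{i\,(j-i+k/2)}{j(j+k)}\,h_iF_{j-i}.
\]
All the fractions lie in $[0,1]$, so Lemma \ref{algebra} applies.
\end{proof}

\section{Rotational biharmonic submanifolds in $\R^\infty(c)$}

Write $s=|z|^2$ on $D$. Let $\lambda,V,\alpha,\beta$ be real analytic functions of $s\in[0,1)$, and assume that $\lambda>0$ and $\rho>0$, where
\begin{equation}
\rho=1-c\alpha,\qquad h=m\log\rho .
\end{equation}
We give $M=D\times Q$ the warped product metric
\begin{equation}\label{metric}
g=g_D+\rho^2g_Q,\qquad g_D=4\lambda\,|dz|^2 .
\end{equation}
Let $L$ be the restriction of $\Delta=\Delta_g$ to functions on $D$. Then
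\[
\lambda Lu=u_{z\bar z}+\tfrac12(h_zu_{\bar z}+h_{\bar z}u_z).
\]
It follows that
\begin{equation}\label{modes}
\lambda L\big(z^kF(s)\big)=z^k\Big(D_kF+h'\,(sF'+\tfrac k2F)\Big).
\end{equation}
Moreover, for a function $u$ on $D$,
\begin{equation}\label{fibre}
\Delta(uq)=(Lu-mc\rho^{-2}u)\,q .
\end{equation}

Define the matrices
\begin{equation}\label{UR}
U=\begin{pmatrix}-nc&1\\ cV&-nc\end{pmatrix},\qquad
R=\begin{pmatrix}2\alpha-c\alpha^2&\rho\beta\\ \rho\beta&V-c\beta^2\end{pmatrix}.
\end{equation}
The group $O(2)$ acts on $D$. It also acts isometrically on $E$: the rotation $e^{i\vartheta}$ multiplies the $k$-th entry by $e^{ik\vartheta}$ for $k\geq0$, and the reflection $z\mapsto\bar z$ acts by conjugation.

\begin{lemma}\label{reduction}
Suppose that
\begin{equation}\label{ab}
L\alpha=n\rho-m\rho^{-1}+\beta,\qquad L\beta=mc\rho^{-2}\beta-nc\beta-V\rho .
\end{equation}
Let $y,\xi:D\to E$ be smooth $O(2)$-equivariant maps with
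\begin{equation}\label{linear}
L\binom y\xi=U\binom y\xi,\qquad
\begin{pmatrix}\ip yy&\ip y\xi\\ \ip y\xi&\ip\xi\xi\end{pmatrix}=R .
\end{equation}
Then $x(z,q)=(\rho q,y(z))$ is a biharmonic isometric immersion of $(M,g)$ into $\R^\infty(c)$, and $n^2|H|^2=V$.
\end{lemma}

\begin{proof}
Define $\tau=(-c\beta q,\xi)$. By \eqref{fibre}, \eqref{ab} and \eqref{linear},
\begin{equation}\label{system}
\Delta x=\tau-ncx,\qquad\Delta\tau=cVx-nc\,\tau,\qquad\ip\tau\tau=V .
\end{equation}
If $c\neq0$, then $\ip qq=1/c$ and \eqref{UR} also give
\begin{equation}\label{quadric}
\ip xx=1/c,\qquad\ip x\tau=0 .
\end{equation}
Since $\rho>0$, the map $x$ takes values in $\R^\infty(c)$. By \eqref{system} and Proposition \ref{equation}, it remains to show that the tensor $T=\ip{dx}{dx}-g$ vanishes.

Put $\theta=\ip\tau{dx}$. Both $T$ and $\theta$ are pulled back from $D$, because $\ip q{dq}=0$ when $c\neq0$, and $\rho=1$ when $c=0$. Both are $O(2)$-invariant.

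\emph{Step 1: $\operatorname{trace}T=0$ and $\dv\theta=0$.} If $c\neq0$, then \eqref{system} and \eqref{quadric} give
\[
0=\tfrac12\Delta\ip xx=\operatorname{trace}\ip{dx}{dx}-n .
\]
They also give $2\theta=\ip\tau{dx}-\ip x{d\tau}$, so
\[
2\dv\theta=\ip\tau{\Delta x}-\ip x{\Delta\tau}=V-V=0 .
\]
If $c=0$, then $|y|^2=2\alpha$, $\ip y\xi=\beta$, $L\alpha=2+\beta$ and $L\beta=-V$. Hence
\[
|dy|^2=\tfrac12L|y|^2-\ip y\xi=2,
\]
which is again $\operatorname{trace}T=0$. In this case $2\theta=d\beta+\ip\xi{dy}-\ip y{d\xi}$, so $2\dv\theta=L\beta+|\xi|^2=0$.

\emph{Step 2: $\theta=0$.} By invariance under reflections, $\theta$ has no angular component. By Step 1, the form $\rho^m\theta$ is divergence free on $(D,g_D)$, so its flux through each circle $|z|=r$ is zero. By invariance under rotations, its radial component vanishes too.

\emph{Step 3: $T=0$.} For any map $x$ into a flat space,
\[
\dv\ip{dx}{dx}=\ip{\Delta x}{dx}+\tfrac12\,d\operatorname{trace}\ip{dx}{dx}.
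\]
The right side vanishes by \eqref{system}, \eqref{quadric} and the first two steps. Thus $\dv T=0$. For the metric \eqref{metric}, this says that $\rho^mT$ is divergence free on $(D,g_D)$. This tensor is also trace free, so it is the real part of a holomorphic quadratic differential $\varphi(z)\,dz^2$. Invariance under rotations gives $e^{2i\vartheta}\varphi(e^{i\vartheta}z)=\varphi(z)$ for all $\vartheta$. Hence all Taylor coefficients of $\varphi$ are zero.
\end{proof}

We now solve \eqref{ab} and \eqref{linear}. Let $\eta>0$, and choose any series
\begin{equation}\label{data}
a=\sum_{k\geq1}a_ks^k,\qquad V=\sum_{k\geq0}v_ks^k,\qquad a_k,v_k\in[\eta w_k,2\eta w_k].
\end{equation}
Put $\lambda=D_0a$, so that $I_0\lambda=a$. In the rest of this section, the constants $C$ and the required smallness of $\eta$ depend only on $n$, $c$ and $w$. The symbol $O(\cdot)$ refers to the norm of $\A$, with a constant of this kind.

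\begin{lemma}\label{profile}
For small $\eta$, the system \eqref{ab} has a solution $\alpha,\beta\in\A$ with $\alpha(0)=\beta(0)=0$ and
\begin{equation}\label{abest}
\alpha=2a+O(\eta^2),\qquad\beta=O(\eta^2),\qquad h=O(\eta).
\end{equation}
Moreover, $\frac12\leq\rho\leq2$ on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{modes} with $k=0$, it suffices to find a fixed point of the map $\Phi=(\Phi_1,\Phi_2)$ given by
\begin{align*}
\Phi_1(\alpha,\beta)&=I_0\big[\lambda\,(n\rho-m\rho^{-1}+\beta)-sh'\alpha'\big],\\
\Phi_2(\alpha,\beta)&=I_0\big[\lambda\,(mc\rho^{-2}\beta-nc\beta-V\rho)-sh'\beta'\big].
\end{align*}
Consider the closed set $\|\alpha\|,\|\beta\|\leq5\eta$. The functions $\rho-1$, $\rho^{-1}-1$, $\rho^{-2}-1$ and $h$ are power series in $c\alpha$ without constant term. By Lemma \ref{algebra}, for small $\eta$ they are $O(\eta)$, and they are Lipschitz in $\alpha$ with constant $C$.

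Recall that $n-m=2$ and $\|a\|,\|V\|\leq2\eta$. Lemma \ref{uniform} now shows that $\Phi=(2a,0)+O(\eta^2)$ on this set, and that $\Phi$ has Lipschitz constant at most $C\eta$. So $\Phi$ is a contraction of the set into itself. Its fixed point has the stated properties.
\end{proof}

By \eqref{UR} and \eqref{abest}, the series $R=\sum R_ks^k$ satisfies $\|R\|\leq C\eta$ and
\begin{equation}\label{Rest}
R_0=\diag(0,v_0),\qquad|R_k-\diag(4a_k,v_k)|\leq C\eta^2w_k\quad(k\geq1).
\end{equation}

\begin{lemma}\label{fundamental}
For small $\eta$ and every $k\geq0$, there is a matrix series $\Psi_k\in\A$ with
\begin{equation}
L(z^k\Psi_k)=Uz^k\Psi_k,\qquad\Psi_k(0)=\mathrm{Id},\qquad\|\Psi_k-\mathrm{Id}\|\leq C\eta .
\end{equation}
Neither $C$ nor the bound on $\eta$ depends on $k$.
\end{lemma}

\begin{proof}
By \eqref{modes}, it suffices to solve $\Psi=\mathrm{Id}+N_k\Psi$, where
\[
N_k\Psi=I_k\big[\lambda U\Psi-h'\,(s\Psi'+\tfrac k2\Psi)\big].
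\]
We have $\|U\|\leq C$ and $\|a\|,\|h\|\leq C\eta$. By Lemma \ref{uniform}, the linear operator $N_k$ has norm at most $C\eta$ for every $k$. Take $\Psi_k=\sum_{j\geq0}N_k^{\,j}(\mathrm{Id})$.
\end{proof}

\begin{lemma}\label{gram}
For small $\eta$, there are constant symmetric positive semidefinite $2\times2$ matrices $G_k$, $k\geq0$, with $|G_k|\leq C\eta w_k$ and
\begin{equation}\label{expansion}
\sum_{k\geq0}s^k\,\Psi_k(s)\,G_k\,\Psi_k(s)^{\mathsf T}=R(s),\qquad0\leq s\leq1 .
\end{equation}
For $k\geq1$ the matrix $G_k$ is positive definite.
\end{lemma}

\begin{proof}
For a series $G=\sum G_ks^k\in\A$ with symmetric coefficients, let $\mathcal SG$ be the left side of \eqref{expansion}. By Lemmas \ref{algebra} and \ref{fundamental}, the series $\Psi_kG_k\Psi_k^{\mathsf T}-G_k$ has no constant term, and its norm is at most $C\eta|G_k|$. So the double series defining $\mathcal SG$ converges absolutely for $|s|\leq1$. The coefficient of $s^j$ in $\mathcal SG-G$ has norm at most
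\[
C\eta\|G\|\sum_{k<j}w_kw_{j-k}\leq C\kappa\eta\|G\|\,w_j .
\]
Thus $\mathcal S$ differs from the identity by an operator of norm at most $C\eta$, and it is invertible for small $\eta$.

Put $G=\mathcal S^{-1}R$. Then $\|G\|\leq C\eta$ and $G=R+O(\eta^2)$. Comparing constant terms gives exactly $G_0=R_0=\diag(0,v_0)$, which is positive semidefinite. For $k\geq1$, \eqref{data} and \eqref{Rest} give
\[
G_k\geq(\eta-C\eta^2)\,w_k\,\mathrm{Id}>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem 1.1}

We first state what the construction gives for general data.

\begin{proposition}\label{prescribe}
Let $n\geq2$, $c\in\R$, and let $w$ be regular and summable. There is $\eta_0>0$ with the following property. For all $0<\eta\leq\eta_0$ and all $a,V$ as in \eqref{data}, there is a real analytic biharmonic embedding
\[
x=(\rho q,y):D\times Q\to\R^\infty(c)
\]
whose induced metric and mean curvature are
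\[
g=4\sum_{k\geq1}k^2a_k|z|^{2k-2}|dz|^2+\rho^2g_Q,\qquad n^2|H|^2=V(|z|^2).
\]
Here $\frac12\leq\rho\leq2$ and $|y|^2\leq C\eta$, and $y$ extends to a continuous injective map of $\overline D$.
\end{proposition}

\begin{proof}
Take $\alpha,\beta,\Psi_k,G_k$ from Lemmas \ref{profile}--\ref{gram}. Let $Y_k(s),\Xi_k(s)\in\R^2$ be the first and second rows of $\Psi_k(s)G_k^{1/2}$, and define
\begin{equation}
y(z)=\big(z^kY_k(|z|^2)\big)_{k\geq0},\qquad\xi(z)=\big(z^k\,\Xi_k(|z|^2)\big)_{k\geq0}.
\end{equation}
The map $(z,\zeta)\mapsto z^k\Psi_k(z\zeta)G_k^{1/2}$ is holomorphic on $D\times D$ and continuous on the closure. Its norm is at most $C(\eta w_k)^{1/2}$. Since $\sum w_k<\infty$, the orthogonal sum of these maps converges uniformly. Restricting to $\zeta=\bar z$, we see that $y$ and $\xi$ are real analytic $E$-valued maps on $D$, that they may be differentiated entry by entry, and that they are continuous on $\overline D$.

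Both maps are $O(2)$-equivariant. Lemma \ref{fundamental} gives the first equation in \eqref{linear}, and \eqref{expansion} is the second. By Lemma \ref{reduction}, $x$ is a biharmonic immersion with the stated metric and mean curvature.

The function $|y|^2$ is the upper left entry of $R$. By \eqref{Rest}, it is at most $C\eta$, and its coefficients of positive degree are positive for small $\eta$. So $|y|$ increases strictly with $|z|\in[0,1]$. Also $Y_1(s)\neq0$ on $[0,1]$, since $\Psi_1(s)$ and $G_1$ are invertible. Therefore $y(z)$ determines $|z|$, and then the entry $zY_1(|z|^2)$ determines $z$.

Thus $y$ is injective on the compact set $\overline D$, and it is a homeomorphism onto its image. We recover $q$ continuously from $\rho q$ and $z$, so $x$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence
\begin{equation}
w_k=\frac1{(k+2)\log^2(k+2)}
\end{equation}
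is regular and summable. Apply Proposition \ref{prescribe} to it. The function $n^2|H|^2=V$ increases strictly with $|z|$, and $\eta w_0\leq V\leq2\eta W$.

We check completeness. Let $N=2^j$ with $j\geq1$, and let $1-\frac1N\leq r\leq1-\frac1{2N}$. For $1\leq k\leq N$ we have $r^{2k-2}\geq(1-\frac1N)^{2(N-1)}\geq e^{-2}$. Hence
\[
\lambda(r^2)\geq\eta e^{-2}w_N\sum_{k=1}^Nk^2\geq\frac{\eta}{3e^2}N^3w_N .
\]
A curve which crosses this annulus therefore has $g_D$-length at least
\[
\frac1{2N}\cdot2\Big(\frac\eta{3e^2}N^3w_N\Big)^{1/2}
=\Big(\frac{\eta\,Nw_N}{3e^2}\Big)^{1/2}\geq\frac{\delta}{j},
\]
where $\delta>0$ does not depend on $j$. A divergent curve in $D$ crosses all but finitely many of these annuli, so it has infinite length. Thus $g_D$ is complete. Since $Q$ is complete and $\rho\geq\frac12$, the metric $g$ is complete.

If $n=2$, then $Q$ is a point and $x$ extends to a continuous injective map of $\overline D$. Its image shrinks to $Q$ as $\eta\to0$.
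\end{proof}

\section{Proofs of Theorem 1.2 and Corollary 1.3}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $\lambda=\sum_{k\geq1}k^2w_ks^{k-1}$ and $\Delta=\lambda^{-1}\partial_z\partial_{\bar z}$.

(ii)$\Leftrightarrow$(iii). The function $f=\sum_{k\geq1}w_k|z|^{2k}$ satisfies $\Delta f=1$. We use two standard criteria (see [G]). A manifold is stochastically incomplete if it has a bounded positive function $u$ with $\Delta u\geq\varepsilon u$ for some $\varepsilon>0$. It is stochastically complete if it has a positive function $u$ which tends to infinity at infinity and satisfies $\Delta u\leq u$. The function $u=1+f$ satisfies the first criterion if $\sum w_k<\infty$, and the second otherwise.

(ii)$\Rightarrow$(i). Apply Proposition \ref{prescribe} with $n=2$, $c=0$ and $a_k=v_k=\eta w_k$. The induced metric is $\eta g_w$, and the dilation by $\eta^{-1/2}$ preserves biharmonicity.

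(i)$\Rightarrow$(ii). Let $x$ be such an immersion, and put $V=|\tau|^2$. The divergence of $\ip\tau{dx}=0$ gives
\[
V=-\operatorname{trace}\ip{d\tau}{dx}\leq\sqrt2\,|d\tau|.
\]
Since $\Delta\tau=0$, we obtain $\Delta V=2|d\tau|^2\geq V^2$.

For $t<0$, let $u(t)$ be the mean of $V$ over the circle $|z|^2=e^t$. By Jensen's inequality,
\begin{equation}\label{ode}
\ddot u\geq\Big(\sum_{k\geq1}k^2w_ke^{kt}\Big)u^2 .
\end{equation}
The function $u$ is convex and bounded near $-\infty$, so it is nondecreasing. It is positive near $t=0$, because $x$ is not minimal.

Put $t_j=-2^{-j}$ and $u_j=u(t_j)$, and take $j$ so large that $u_j>0$. Let $N=2^j$. On the interval $J=[t_j,t_{j+1}]$, of length $1/(2N)$, the sum in \eqref{ode} is at least $A_j=N^3w_N/9$. Set
\[
\omega_j=A_j|J|^2=2^jw_{2^j}/36.
\]
Integrating \eqref{ode} twice over $J$ gives
\begin{equation}\label{step}
u_{j+1}\geq u_j+\tfrac12\omega_ju_j^2 .
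\end{equation}
Multiplying \eqref{ode} by $\dot u$ and integrating gives $\dot u^2\geq\frac23A_j(u^3-u_j^3)$ on $J$. Hence
\[
|J|\leq\int_{u_j}^\infty\frac{du}{\big(\frac23A_j(u^3-u_j^3)\big)^{1/2}}=\frac{C_0}{(A_ju_j)^{1/2}}
\]
with an absolute constant $C_0$. That is, $\omega_ju_j\leq C_0^2$. Together with \eqref{step}, this yields
\[
\frac1{u_j}-\frac1{u_{j+1}}\geq\frac{\omega_j}{2+\omega_ju_j}\geq\frac{\omega_j}{2+C_0^2}.
\]
Summing over $j$, we find $\sum2^jw_{2^j}<\infty$. Since $w$ is nonincreasing, $\sum w_k<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jets}]
Let $x=(\rho q,y)$ be an embedding from Proposition \ref{prescribe}. By \eqref{UR} and \eqref{linear}, we have $\rho=(1-c|y|^2)^{1/2}$. Fix $z_0\in D\setminus\{0\}$ and $q_0\in Q$. Since $V$ and $V'$ are positive, $H$ and $\grad|H|$ do not vanish at $(z_0,q_0)$.

Let $\hat y$ be the Taylor polynomial of $y$ at $z_0$ of degree $l+4$. It takes values in a finite dimensional subspace of $E$. So, near $(z_0,q_0)$, the map
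\[
\hat x=\big((1-c|\hat y|^2)^{1/2}q,\ \hat y\big)
\]
is a real analytic immersion into a finite dimensional totally geodesic subspace of $\R^\infty(c)$. It has the same $(l+4)$-jet as $x$ at that point. The left side of \eqref{EL}, computed in the induced metric, is a smooth function of the $4$-jet of the immersion. Hence $\hat x$ has the required properties.
\end{proof}

\end{document}
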